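\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Solvability of QSI Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"onig proved that a finite group is solvable if each of its irreducible characters has a multiple induced from a representation with solvable image. We give a much shorter proof. Column orthogonality and the Frattini argument show that, in a non-abelian composition factor of such a group, any two prime divisors would divide the order of a solvable subgroup. This is known to fail in every non-abelian simple group, and we include a short proof of that fact. We use the list of the finite simple groups, but neither their character tables nor their maximal subgroups.
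\end{abstract}

\section{Introduction}

A finite group is \emph{monomial} if each of its irreducible characters is induced from a linear character of a subgroup. Taketa showed that such groups are solvable \cite[(5.13)]{Is}. The conclusion persists when linear characters are replaced by characters of solvable sections; see Dornhoff \cite{Do} and Isaacs \cite{Is2}. K\"onig \cite{Ko} weakened the hypothesis further by allowing multiples.

\begin{defi}
A finite group $G$ is \emph{QSI} (quasi solvably induced) if for every $\chi\in\Irr(G)$ there are $U\le G$, $\varphi\in\Irr(U)$ and an integer $k\ge1$ such that $k\chi=\varphi^G$ and $U/\ker\varphi$ is solvable.
\end{defi}

\begin{thm}[K\"onig]\label{main}
Every finite QSI group is solvable.
\end{thm}

The definition comes from Artin $L$-functions. If $k\chi=\varphi^G$, then $L(s,\chi)^k=L(s,\varphi)$, so the meromorphic function $L(s,\chi)$ is entire whenever $L(s,\varphi)$ is. By Theorem~\ref{main}, this device never reduces the whole of Artin's conjecture for a non-solvable group to the solvable case.

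K\"onig's proof exhibits, in each non-abelian simple group $S$, an $\Aut(S)$-invariant irreducible character no multiple of which is induced in the required way. It relies on the Steinberg character, on the classification of the maximal overgroups of certain tori, and on character tables and maximal subgroups of the sporadic groups. Le, Moori and Tong-Viet \cite{LMT} later proved, with similar tools, the stronger result that $G$ is solvable if every nonlinear irreducible character has a multiple induced from a proper subgroup. We do not reprove that result.

Our proof of Theorem~\ref{main} does not exhibit any character. Given two prime divisors $r,\ell$ of $|S|$, orthogonality provides an irreducible character whose sums over the elements of order $r$ and of order $\ell$ have opposite signs. Both primes then divide the order of an inducing subgroup, and the prime with the negative sum divides the order of its solvable quotient. It follows that $S$ has a solvable subgroup of order divisible by $r\ell$. This argument, given in Section~2, is the new part of the paper and does not use the classification.

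Abe and Iiyori \cite{AI} showed that every non-abelian simple group has two prime divisors for which there is no such subgroup; see also Dolfi, Guralnick, Herzog and Praeger \cite[Theorem~B]{DGHP}. Quoting this would end the proof in Section~2. For completeness we prove it in Sections~3--6. There we do use the classification of finite simple groups, together with group orders, element orders and basic facts about maximal tori.

\section{Reduction to a property of simple groups}

\begin{defi}
Two distinct primes $r,\ell$ are \emph{linked} in a finite group $H$ if, possibly after interchanging them, some element of order $\ell$ normalizes a nontrivial $r$-subgroup $E$ of $H$.
\end{defi}

Replacing $E$ by $\Omega_1(Z(E))$, we may always take $E$ to be elementary abelian. Linked primes clearly divide the order of a solvable subgroup. We need a strong form of the converse.

\begin{lemma}\label{frattini}
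Let $V$ be a finite group and let $K\trianglelefteq V$ with $V/K$ solvable. If $r\ne\ell$ are primes such that $r$ divides $|V/K|$ and $\ell$ divides $|V|$, then $r$ and $\ell$ are linked in $V$.
\end{lemma}

\begin{proof}
We may assume that no proper subgroup of $V$ containing $K$ satisfies the hypotheses. Choose $M\trianglelefteq V$ of prime index $t$ with $K\le M$. By minimality, $r\nmid|M/K|$ or $\ell\nmid|M|$. Hence $t$ is one of $r,\ell$, and the other of these primes divides $|M|$. Let $P\neq 1$ be a Sylow subgroup of $M$ for that other prime. By the Frattini argument $V=MN_V(P)$, so $N_V(P)$ contains an element of order $t$.
\end{proof}

The next lemma adapts the reduction in \cite[Section~2]{Ko}. We do not require $\theta$ to be invariant under $\Aut(S)$.

\begin{lemma}\label{descent}
Let $S$ be a non-abelian composition factor of a QSI group $G$, and let $\theta\in\Irr(S)$. Then there are a subgroup $V\le S$ and a character $\alpha$ of $V$ such that $V/\ker\alpha$ is solvable and every irreducible constituent of $\alpha^S$ is $\Aut(S)$-conjugate to $\theta$.
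\end{lemma}

\begin{proof}
If $k\chi=\varphi^G$, then $\ker\chi\le\ker\varphi$. Thus quotients of $G$ are QSI, and we may assume that $S$ is a direct factor of a minimal normal subgroup $N\cong S\times\dots\times S$. Choose $\chi\in\Irr(G)$ lying over $\theta\times\dots\times\theta\in\Irr(N)$. As $G$ permutes the simple factors of $N$, Clifford's theorem shows that every irreducible constituent of $\chi_S$ is $\Aut(S)$-conjugate to $\theta$.

Write $k\chi=\varphi^G$ with $\varphi\in\Irr(U)$ and $U/\ker\varphi$ solvable. Put $V=U\cap S$ and $\alpha=\varphi_V$. Then $V/\ker\alpha$ embeds in $U/\ker\varphi$, and by Mackey's formula $\alpha^S$ is a summand of $(\varphi^G)_S=k\chi_S$.
\end{proof}

\begin{prop}\label{key}
Let $S$ be a non-abelian composition factor of a QSI group. Then any two distinct prime divisors $r,\ell$ of $|S|$ are linked in $S$.
\end{prop}

\begin{proof}
For a character $\beta$ of a subgroup $H\le S$ and a prime $t$, put
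\[
\sigma_t(\beta)=\sum_{x\in H,\ o(x)=t}\beta(x).
\]
This number is real, since $x$ and $x^{-1}$ have the same order. Elements of different orders are not conjugate, so column orthogonality gives
\[
\sum_{\theta\in\Irr(S)}\sigma_r(\theta)\,\sigma_\ell(\theta)
=\sum_{o(x)=r}\ \sum_{o(y)=\ell}\ \sum_{\theta\in\Irr(S)}\theta(x)\overline{\theta(y)}=0 .
\]
The trivial character contributes a positive term on the left, so another term is negative. After interchanging $r$ and $\ell$ if necessary, we obtain $\theta\in\Irr(S)$ with
\[
\sigma_r(\theta)<0<\sigma_\ell(\theta).
\]
Take $V$ and $\alpha$ as in Lemma~\ref{descent}, and let $c\ge1$ be the number of irreducible constituents of $\alpha^S$, counted with multiplicity. Automorphisms preserve element orders, so for each prime $t$ the induction formula yields
\[
|S:V|\,\sigma_t(\alpha)=\sigma_t(\alpha^S)=c\,\sigma_t(\theta).
\]
Thus $\sigma_\ell(\alpha)\neq0$, and $\ell$ divides $|V|$. Also $\sigma_r(\alpha)<0$, so $V$ has an element of order $r$ outside $\ker\alpha$, and $r$ divides $|V/\ker\alpha|$. Now apply Lemma~\ref{frattini} with $K=\ker\alpha$.
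\end{proof}

By Proposition~\ref{key}, Theorem~\ref{main} follows from the next statement, which does not mention characters.

\begin{prop}[\cite{AI}, \cite{DGHP}]\label{unlinked}
For every non-abelian finite simple group $S$ there are two distinct prime divisors of $|S|$ that are not linked in $S$.
\end{prop}

The rest of the paper proves Proposition~\ref{unlinked}. For the alternating and sporadic groups we follow \cite[Section~3]{DGHP}, using a variant of the criterion given there.

\begin{lemma}\label{arith}
Let $r\neq\ell$ be primes with $r^2\nmid|S|$ and $\ell\nmid r-1$. Suppose that $S$ has no element of order $r\ell$, and no nontrivial elementary abelian $\ell$-subgroup of order $\equiv1\pmod r$. Then $r$ and $\ell$ are not linked in $S$.
\end{lemma}

\begin{proof}
Suppose that an element $y$, whose order is one of the two primes, normalizes an elementary abelian subgroup $E\ne1$ for the other. As there is no element of order $r\ell$, the element $y$ fixes no point of $E\setminus\{1\}$. Hence $|E|\equiv1\pmod{o(y)}$, which the hypotheses exclude in both cases.
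\end{proof}

\section{Proof for the alternating groups}

Let $S=A_n$ with $n\ge5$. There are primes $\ell,r$ with $n/2\le\ell<r\le n$. For $n\ge11$ this is Ramanujan's form of Bertrand's postulate \cite{Ra}. For $n=5,6$ take $3$ and $5$, and for $7\le n\le10$ take $5$ and $7$.

Both primes are odd, so $\ell+1<r<2\ell$. Therefore $\ell\nmid r-1$ and $r\nmid(\ell-1)(\ell+1)$. Since $n\le2\ell<r+\ell$, neither $r^2$ nor $\ell^3$ divides $|S|$, and $S$ has no element of order $r\ell$. So Lemma~\ref{arith} applies.

\section{Proof for the sporadic groups}

Let $S$ be sporadic and let $r$ be the largest prime divisor of $|S|$. The following table specifies a second prime $\ell$ by giving the order $|S|_\ell$ of a Sylow $\ell$-subgroup.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c||l|c|c|}
\hline
$S$ & $r$ & $|S|_\ell$ & $S$ & $r$ & $|S|_\ell$\\
\hline
$J_2$ & 7 & $5^2$ & $M_{23}$, $M_{24}$, $Co_2$, $Co_3$ & 23 & 7\\
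$M_{11}$ & 11 & $3^2$ & $Co_1$, $Fi_{23}$ & 23 & 13\\
$M_{12}$ & 11 & $3^3$ & $Ru$, $Fi_{24}'$ & 29 & 13\\
$M_{22}$, $HS$, $McL$ & 11 & 7 & $O'N$, $Th$ & 31 & 19\\
$Suz$, $Fi_{22}$ & 13 & 11 & $J_4$ & 43 & 37\\
$He$ & 17 & $5^2$ & $B$ & 47 & 31\\
$J_1$, $HN$ & 19 & 11 & $Ly$ & 67 & 37\\
$J_3$ & 19 & 17 & $M$ & 71 & 59\\
\hline
\end{tabular}
\end{center}

By \cite{Atlas}, in each case $r^2\nmid|S|$ and $r\ell$ exceeds every element order of $S$. The table shows that $\ell\nmid r-1$ and that no divisor of $|S|_\ell$ other than $1$ is congruent to $1$ modulo $r$. So Lemma~\ref{arith} applies again. The Tits group is treated in Section~6.

\section{Proof for the classical groups}

We first prove a criterion that also serves for the exceptional groups. Let $\bG$ be a simple, simply connected algebraic group of rank $m$ in characteristic $p$, with Weyl group $W$. Let $F$ be the Frobenius endomorphism of an $\mathbb F_q$-structure on $\bG$, and put $\widehat S=\bG^F$ and $S=\widehat S/Z(\widehat S)$. A \emph{maximal torus} of $\widehat S$ is a subgroup $\bT^F$, where $\bT$ is an $F$-stable maximal torus of $\bG$. Besides the order formulas \cite[Chapter~24]{MT}, we use the following standard facts.

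\begin{itemize}
\item[(T1)] Every abelian $p'$-subgroup of $\widehat S$ normalizes a maximal torus of $\bG$ \cite[II.5.16]{SS}.
\item[(T2)] Every $p'$-element of $\widehat S$ lies in a maximal torus of $\widehat S$. The order of a maximal torus is $f(q)$, where $f$ is a product of cyclotomic polynomials and $\deg f=m$ \cite[Chapters~25 and~26]{MT}.
\item[(T3)] Write $SL_n^\eps(q)$ for $SL_n(q)$ if $\eps=1$ and for $SU_n(q)$ if $\eps=-1$. Each maximal torus of this group has order $(q-\eps)^{-1}\prod_j(q^{a_j}-\eps^{a_j})$ for some partition $(a_j)$ of $n$, and $|W|=n!$. In the symplectic and orthogonal cases each maximal torus has order $\prod_j(q^{a_j}\pm1)$ for some partition $(a_j)$ of $m$ and some choice of signs, and $|W|$ divides $2^m m!$. See \cite{Ca}.
\end{itemize}

If two primes not dividing $|Z(\widehat S)|$ are linked in $S$, then they are linked in $\widehat S$. Indeed, the preimage of the $r$-subgroup in question is the direct product of $Z(\widehat S)$ and an $r$-group, and the element of order $\ell$ lifts to an element of order $\ell$.

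The next lemma is the usual fusion argument for tori. It is applied to subgroups of prime order in \cite[Section~4]{DGHP}. Allowing elementary abelian subgroups removes the need for cyclic Sylow subgroups, and with it most special cases.

\begin{lemma}\label{torus}
Let $r\ne\ell$ be primes not dividing $p|W|$. If no maximal torus of $\widehat S$ has order divisible by $r\ell$, then $r$ and $\ell$ are not linked in $S$.
\end{lemma}

\begin{proof}
Suppose that they are linked. Every prime divisor of $|Z(\widehat S)|$ divides $|W|$. So we may assume that $y\in\widehat S$ has order $\ell$ and normalizes an elementary abelian $r$-subgroup $E\neq1$ of $\widehat S$. By (T1), $E$ normalizes a maximal torus $\bT$ of $\bG$, and $E\le\bT$ because $r\nmid|W|$.

Now $\bT$ and $\bT^y$ are maximal tori of $C_\bG(E)^\circ$, so $yc\in N_\bG(\bT)$ for some $c\in C_\bG(E)$. The elements $y$ and $yc$ induce the same automorphism of $E$. Its order divides $\ell$, and it also divides $|W|$ because $(yc)^{|W|}\in\bT$. Hence $y$ centralizes $E$, and $\widehat S$ has an element of order $r\ell$. By (T2) this element lies in a maximal torus, a contradiction.
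\end{proof}

Suitable primes are supplied by Zsigmondy's theorem \cite{Zs}.

\begin{thm}[Zsigmondy]
Let $a,d$ be integers with $|a|\ge2$, $d\ge3$ and $(a,d)\ne(2,6),(-2,3)$. Then there is a prime $z_d(a)$ modulo which $a$ has multiplicative order $d$.
\end{thm}

The case $a<0$ follows from the more familiar case $a>0$: if $a$ has order $e$ modulo an odd prime, then $-a$ has order $2e$, $e/2$ or $e$ according as $e$ is odd, twice an odd number, or divisible by $4$. Since $z_d(a)\equiv1\pmod d$, we have $z_d(a)>d$, and $z_d(a)>2d$ if $d$ is odd.

We now go through the simple classical groups $S$.

\begin{itemize}
\item \emph{$PSp_{2m}(q)$ and $P\Omega_{2m+1}(q)$ with $m\ge3$, and $P\Omega^\pm_{2m}(q)$ with $m\ge4$.}
For $j\ge2$ put $s_j=z_j(q)$ if $j$ is odd and $s_j=z_{2j}(q)$ if $j$ is even. Then $s_j>2j$, and $q^2$ has order $j$ modulo $s_j$. Let $i=m-1$ in the first two families and $i=m-2$ in the last, so that $i\ge2$ and $m\le2i$. The primes $s_i$ and $s_{i+1}$ divide $|S|$ but not $p|W|$. By (T3), a maximal torus of order divisible by both would give a partition of $m$ with a part divisible by $i$ and a part, possibly the same one, divisible by $i+1$. This is impossible, as $m<2i+1<i(i+1)$. So Lemma~\ref{torus} applies.

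\item \emph{$PSp_4(q)$ with $q\ge3$.}
If $q\ge4$, choose odd primes $r\mid q^2-1$ and $\ell\mid q^2+1$. A maximal torus of order divisible by $\ell$ has order $q^2+1$, so Lemma~\ref{torus} applies. The group $PSp_4(3)\cong PSU_4(2)$ has order $2^6\cdot3^4\cdot5$, non-abelian Sylow $3$-subgroups, and no element of order $15$ \cite{Atlas}. Here Lemma~\ref{arith} applies with $r=5$ and $\ell=3$.

\item \emph{$PSL^\eps_n(q)$ with $n\ge4$ even, other than $PSU_4(2)$.}
If $S\neq PSL_6(2)$, put $r=z_{n-1}(\eps q)$ and $\ell=z_n(\eps q)$. Both primes exceed $n$ and divide $|S|$. A maximal torus of order divisible by $\ell$ has order $(q^n-1)/(q-\eps)$, which is prime to $r$. For $PSL_6(2)$ take $r=7$ and $\ell=31$; a maximal torus of order divisible by $31$ has order $31$. In both cases Lemma~\ref{torus} applies.

\item \emph{$PSL^\eps_n(q)$ with $n\ge3$ odd.}
As $PSU_3(2)$ is not simple, the prime $r=z_n(\eps q)>n$ exists. We show that $2$ and $r$ are not linked. Since $|Z(\widehat S)|$ divides $n$, it suffices to do this in $\widehat S=SL_n^\eps(q)$.

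Let $\mathbb F^n$ be the natural module, with $\mathbb F=\mathbb F_q$ or $\mathbb F_{q^2}$, and let $x\in\widehat S$ have order $r$. As $|\mathbb F|$ has order $n$ modulo $r$, the element $x$ acts irreducibly, and $\mathbb F[x]$ is a field of degree $n$ over $\mathbb F$. Thus $C_{\widehat S}(x)$ is cyclic of odd order $(q^n-\eps)/(q-\eps)$, and $N_{\widehat S}(\langle x\rangle)/C_{\widehat S}(x)$ embeds in the Galois group of $\mathbb F[x]$ over $\mathbb F$. It follows that every nontrivial elementary abelian $r$-subgroup is cyclic and has a normalizer of odd order.

It remains to exclude that $x$ normalizes an elementary abelian $2$-subgroup $E\ne1$. If $q$ is even, the fixed space of $E$ would be a proper nonzero $x$-invariant subspace. If $q$ is odd, $x$ would permute the common eigenspaces of $E$. There are at most $n<r$ of these, so $x$ would fix each of them and hence centralize $E$. But $|C_{\widehat S}(x)|$ is odd.

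\item \emph{$PSL_2(q)$ with $q=p^f\ge4$.}
The group $PSL_2(9)\cong A_6$ was treated in Section~3. If $f\ge2$ and $q\ne9$, then $q-1$ and $q+1$ both have odd prime divisors. This is clear for $p=2$ and for $f=2$, and otherwise $z_f(p)$ and $z_{2f}(p)$ will do. The maximal tori have orders $q\pm1$, so Lemma~\ref{torus} applies to these two primes.

If $q=p$, then any two distinct Sylow $p$-subgroups generate $S$, because they are simultaneously conjugate to the upper and lower unitriangular groups. A solvable subgroup of order divisible by $p$ therefore normalizes a Sylow $p$-subgroup, and its order divides $p(p-1)/2$. So $p$ is not linked to any prime divisor of $(p+1)/2$.
\end{itemize}

\section{Proof for the exceptional groups}

We keep the notation of Section~5 and write $\Phi_j$ for the $j$th cyclotomic polynomial. For the remaining groups it is enough to compare degrees.

\begin{lemma}\label{degree}
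Let $r,\ell\ge5$ be primes not dividing $p|W|$, and let $d$ and $e$ be the orders of $q$ modulo $r$ and modulo $\ell$. Suppose that $d\ne e$, that $de$ has no prime divisor greater than $3$, and that $\deg\Phi_d+\deg\Phi_e>m$. Then $r$ and $\ell$ are not linked in $\widehat S/Z(\widehat S)$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{torus}, $r\ell$ divides $f(q)$ for some $f$ as in (T2). The prime $r$ divides $\Phi_j(q)$ only if $j=dr^a$ with $a\ge0$, and likewise for $\ell$. So $f$ has factors $\Phi_{dr^a}$ and $\Phi_{e\ell^b}$. They are distinct, because their indices have different $\{2,3\}$-parts. Hence $m=\deg f\ge\deg\Phi_d+\deg\Phi_e$, a contradiction.
\end{proof}

We choose $d$ and $e$ from the table below. In the last three rows we apply the lemma to the indicated overgroup, which has trivial centre. This suffices, since primes linked in a subgroup are linked in the whole group.

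\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
$S$ & $m$ & $d,\ e$ & $\deg\Phi_d\Phi_e$ & factor in the order formula\\
\hline
$G_2(q)$, $q\ge3$ & 2 & 3, 6 & 4 & $q^6-1$\\
${}^3D_4(q)$ & 4 & 3, 12 & 6 & $q^8+q^4+1$\\
$F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ & $\le7$ & 8, 12 & 8 & $(q^8-1)(q^{12}-1)$\\
$E_8(q)$ & 8 & 12, 18 & 10 & $(q^{12}-1)(q^{18}-1)$\\
\hline
${}^2B_2(q)\le Sp_4(q)$, $q\ge8$ & 2 & 1, 4 & 3 & $(q-1)(q^2+1)$\\
${}^2G_2(q)\le G_2(q)$, $q\ge27$ & 2 & 1, 6 & 3 & $(q-1)(q^3+1)$\\
${}^2F_4(q)'\le F_4(q)$, $q\ge2$ & 4 & 4, 12 & 6 & $(q^4-1)(q^6+1)$\\
\hline
\end{tabular}
\end{center}

Put $\ell=z_e(q)$, and put $r=z_d(q)$ if $d>1$. If $d=1$, then $q\ge8$ is an odd power of $2$ or $3$. So $q-1$ is divisible by neither $3$ nor $4$, and we let $r\ge5$ be one of its prime divisors.

In every row $r,\ell\ge5$, and in the third and fourth rows $r,\ell\ge13$. The prime divisors of $|W|$ are at most $7$ in those two rows and at most $3$ in the others. By the last column, $r$ and $\ell$ divide $|S|$, and by Lemma~\ref{degree} they are not linked in $S$.

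The groups $Sp_4(2)'\cong A_6$, $G_2(2)'\cong PSU_3(3)$ and ${}^2G_2(3)'\cong PSL_2(8)$ have already appeared. The classification of finite simple groups now gives Proposition~\ref{unlinked}. By Proposition~\ref{key}, a QSI group therefore has no non-abelian composition factor. This proves Theorem~\ref{main}.\qed

\end{document}
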